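\documentclass[aps,amsmath,amssymb,preprint,pre]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\begin{document}
\title{Kinetic free energy and the minimal propagation velocity of coupled electromagnetic and mass fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the kinetic contribution to the Gibbs--Duhem relation from conservation, the second law, and a finite signal velocity. The derivation covers the linear response of any number of coupled chemical, mechanical, and electromagnetic densities, with arbitrary dissipation, memory, and hidden variables. The three conditions imply a unique inertia, which is independent of the wavelength, and a momentum balance whose remainder is purely dissipative. The isentropic relation $u^2=\mathrm dP/\mathrm d\rho$ then becomes a minimum principle. Evaluated in the short-wavelength limit, it gives the lowest front velocity compatible with a given inertia and a given nonlocal free energy, and we construct a dynamics that attains this value. For nonuniform chemical systems, no dynamics with a finite signal velocity can combine diffusion with the Cahn--Hilliard energy, or Newton's law with the Korteweg energy. We bound the range of wavenumbers in which these energies can hold. For electromagnetic systems, the same conditions yield the displacement current, the Maxwell--Amp\`ere law, and the speed of light as the minimal front velocity.
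\end{abstract}

\maketitle

\section{Introduction}

Equilibrium thermodynamics assigns a free energy to each profile of the conserved densities, but does not say how fast a profile can change. This information is normally supplied by separate constitutive laws for diffusion, flow, and electromagnetic fields~\cite{degroot}. Wang recently proposed a common origin for these laws in a Gibbs--Duhem relation with a kinetic term~\cite{wang,wangother}. In that framework, the nondissipative part of the free-energy differential gives the momentum balance, including the effect of a square-gradient energy~\cite{cahn,anderson}, and
\begin{equation}
u^2=\frac{\mathrm dP}{\mathrm d\rho}
\label{eq:wang}
\end{equation}
gives the speeds of both sound and light, where $P$ is the pressure and $\rho$ the density. The kinetic term and the separation of dissipative from nondissipative contributions are postulated, and Eq.~\eqref{eq:wang} is restricted to isentropic motion. We ask whether the kinetic term can be derived, and what replaces Eq.~\eqref{eq:wang} in a dissipative medium with a nonlocal free energy.

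For local free energies, partial answers are known within given classes of equations. In materials with memory and in hyperbolic relaxation systems, fronts are at least as fast as equilibrium sound~\cite{gurtin,chen}. In relativistic hydrodynamics, thermodynamic stability implies causality~\cite{gah}, and for multifluids it requires the inertia matrix to dominate the Hessian of the energy~\cite{multifluid}. Sufficient conditions for finite propagation speed are available for broad classes of material laws~\cite{waurick}. For gradient energies, specific covariant~\cite{freistuhler,kapusta} and hyperbolic~\cite{metrikine,dhaouadi} models have been constructed. General causality bounds have concentrated on dispersion relations~\cite{heller,creminelli,pajer}. They require a dispersion branch that remains analytic and physical in a complex disk. Such an assumption cannot be omitted, because hidden variables can reproduce any stable dispersion relation at real wavenumbers~\cite{acausal}. These bounds therefore do not decide which free energies admit a causal dynamics.

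We answer this question in linear response, without assuming an equation of motion. Let $K(k)$ be the Hessian of the free energy at wavenumber $k$. We show that every conservative dynamics that obeys the second law and has a finite front velocity $v$ possesses a constant inverse inertia matrix $A$ and a corresponding kinetic free energy. Our main result is
\begin{equation}
\min v^2=\lambda_{\max}(AK_\infty),\qquad K_\infty=\lim_{k\to\infty}K(k),
\label{eq:main}
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue and the minimum runs over all such dynamics with the given $A$ and $K$. The minimum is attained whenever $A$, $K(k)$, and $K_\infty$ are positive definite, $K$ is continuous, and $K=O(k^{-2})$ as $k\to0$. The last condition is necessary. For one component with a local free energy, the right-hand side is $\mathrm dP/\mathrm d\rho$. We also obtain a lower bound on $v$ from the stiffness at finite wavenumbers.

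In chemical systems, Eq.~\eqref{eq:main} exposes an obstruction. A square-gradient energy has unbounded stiffness, and we prove that a density carrying such an energy cannot respond at all if $v$ is finite. Any Lorentz-invariant, causal version of the framework of Ref.~\cite{wang} with diffusion must therefore modify the free energy itself. In electromagnetic systems, the derived kinetic energy is the electric energy, and the derived momentum balance is the Maxwell--Amp\`ere law.

Section II states the assumptions. Section III derives the kinetic free energy and proves Eq.~\eqref{eq:main}. Sections IV and V treat chemical and electromagnetic systems, respectively, and Section VI concludes.

\section{Setup and Notations}

\subsection{Physical setup}

Consider a homogeneous medium at rest with $N$ conserved densities $n=(n_1,\dots,n_N)$. They may include chemical components, charge, the magnetic induction, and the entropy, which is conserved to first order. All other degrees of freedom are called hidden. Perturbations depend on one coordinate $x$, and the fluxes $j$ satisfy $\partial_tn+\partial_xj=0$. We assume that the state has a symmetry that reverses $x$ and leaves the densities unchanged. A dot between vectors denotes the scalar product in $\mathbb R^N$, $\|\cdot\|$ is the operator norm, and matrix inequalities refer to quadratic forms.

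The medium is driven by external potentials $h$ with interaction energy $-\int h\cdot n\,\mathrm dx$. For a mode with $k\neq0$, the potential, density perturbation, and flux are
\begin{equation}
\sqrt2\,h(t)\cos kx,\qquad \sqrt2\,q(t)\cos kx,\qquad \sqrt2\,j(t)\sin kx,
\end{equation}
so that $\dot q=-kj$. After minimization over the hidden variables, the excess free energy per volume is $\frac12q\cdot K(k)q$. The stiffness $K$ is real, symmetric, and even in $k$. The chemical potential $\mu$ has amplitude $Kq$. We assume stability only at short wavelengths,
\begin{equation}
K(k)\ge b^{-1}\mathbb I\quad\text{for }|k|\ge k_0,
\label{eq:stable}
\end{equation}
with constants $b,k_0>0$. States inside the spinodal are thus included.

\subsection{Admissible dynamics}

A protocol is a piecewise constant function $h(t)$ that vanishes initially and has finitely many jumps $a_i$ at times $t_i$. The linear response and the work done on the medium are
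\begin{equation}
q(t)=\sum_{t_i\le t}R(t-t_i,k)a_i,\qquad W(t)=\int_{-\infty}^th\cdot\mathrm dq .
\end{equation}
The step response $R(t,k)$ is a real matrix, even in $k$ and continuous in $t$, with $R(0,k)=0$. We call it \emph{admissible} if it has the following three properties.
\begin{enumerate}
\item[(A)] \emph{Conservation.} $R(t,0)=0$ for all $t$.
\item[(B)] \emph{Second law.} $W(t)\ge\frac12q(t)\cdot K(k)q(t)$ for every protocol, every $t$, and every $k\ne0$.
\item[(C)] \emph{Finite front velocity.} For some $0<v<\infty$ and all $t$, $R(t,\cdot)$ is the Fourier transform of a distribution supported in $|x|\le vt$.
\end{enumerate}
The front velocity is the infimum of such $v$. Relativistic causality gives (C) with the vacuum speed of light $c_0$. We assume neither Onsager symmetry nor a finite number of hidden variables.

\subsection{Functions of exponential type}

By the Paley--Wiener--Schwartz theorem~\cite{hormander}, (C) makes $R(t,\cdot)$ an entire function of exponential type at most $vt$. We use the following classical facts~\cite{boas}. If $F$ has type at most $\sigma$ and $|F|\le M$ on the real axis, then
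\begin{equation}
|F(z)|\le Me^{\sigma|\mathrm{Im}\,z|},\qquad |F^{(r)}(k)|\le\sigma^rM\quad(k\in\mathbb R).
\label{eq:bern}
\end{equation}
The second estimate is Bernstein's inequality. For $r=1$, equality at a point requires $F$ to be a linear combination of $e^{\pm i\sigma z}$.

Suppose in addition that $F$ is even and $F(0)=0$. Integrate $F(z)/(z^2\sin\sigma z)$ around the centered square of half-width $(L+\frac12)\pi/\sigma$, with $L$ an integer. By the first estimate, the integral vanishes as $L\to\infty$. The residues therefore sum to zero, which gives
\begin{equation}
F''(0)=\frac{4\sigma^2}{\pi^2}\sum_{l\ge1}\frac{(-1)^{l+1}}{l^2}F\!\left(\frac{l\pi}{\sigma}\right).
\label{eq:interp}
\end{equation}

\section{Conserved fields}

\subsection{Origin of inertia}

Let $R$ be admissible. A single step $a$ produces $q=Ra$ and $W=a\cdot q$, so (B) reads
\begin{equation}
q\cdot Kq\le2a\cdot q .
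\label{eq:step}
\end{equation}
Wherever $K>0$, the Cauchy--Schwarz inequality gives
\begin{equation}
0\le a\cdot Ra\le2a\cdot K^{-1}a,\qquad \|R\|\le2\|K^{-1}\| .
\label{eq:static}
\end{equation}
Hence $M(t)=\sup_k\|R(t,k)\|$ is finite. Since $R$ is even and vanishes at $k=0$, Eq.~\eqref{eq:bern} gives $\|R\|\le\frac12(vkt)^2M(t)$. For $t\le t_0=1/(vk_0)$, we thus have $\|R\|\le M/2$ on $|k|\le k_0$ and $\|R\|\le2b$ elsewhere. It follows that $M(t)\le2b$. Taylor's formula and Eq.~\eqref{eq:bern} now yield, for $t\le t_0$ and all real $k$,
\begin{equation}
\|R\|\le b(vkt)^2,\qquad
\left\|R-\tfrac12k^2t^2A_t\right\|\le\frac b{12}(vkt)^4,
\label{eq:taylor}
\end{equation}
where $A_t=\partial_k^2R(t,0)/t^2$ for every $t>0$.

To show that $A_t$ converges as $t\to0$, we use the classical link between passivity and positive-definite kernels~\cite{meixner}. Fix $k\neq0$ with $K(k)\ge0$. For $t\ge0$, put $S(t)=R(t,k)$ and $S(-t)=R(t,k)^{T}$. The total work of a protocol that returns to $h=0$ is
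\begin{equation}
W=-\sum_ia_i\cdot q(t_i)=-\frac12\sum_{i,l}a_i\cdot S(t_i-t_l)a_l\ge0 .
\end{equation}
For a sum of pulses of height $a_i/\tau$ on $[t_i,t_i+\tau)$, this becomes
\begin{equation}
\sum_{i,l}a_i\cdot Z_\tau(t_i-t_l)a_l\ge0,\qquad
Z_\tau(t)=\frac{S(t+\tau)-2S(t)+S(t-\tau)}{\tau^2}.
\end{equation}
Thus $Z_\tau$ is a positive-definite kernel. The case of two pulses gives
\begin{equation}
[a'\cdot Z_\tau(t)a]^2\le[a'\cdot Z_\tau(0)a']\,[a\cdot Z_\tau(0)a],
\label{eq:cs}
\end{equation}
and Eq.~\eqref{eq:taylor} gives $\|Z_\tau(0)\|\le2bv^2k^2$ for $\tau\le t_0$.

The distributional limit $\ddot S$ of $Z_\tau$ is therefore bounded and positive definite. By the Bochner--Schwartz theorem~\cite{gelfand}, it is the Fourier transform of a positive matrix-valued measure. Boundedness makes this measure finite, so $\ddot S$ is continuous. Consequently, $S$ is twice continuously differentiable, $\ddot S(0)$ is symmetric and nonnegative, and $\dot S(0)=0$ by Eq.~\eqref{eq:taylor}. Comparison with Eq.~\eqref{eq:taylor} shows that $A_t\to\ddot S(0)/k^2$. Since $A_t$ does not depend on $k$, we obtain for all real $k$
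\begin{equation}
\boxed{R(t,k)=\tfrac12k^2t^2\left[A+o(1)+O(k^2t^2)\right],\qquad A=A^T\ge0,}
\label{eq:fsum}
\end{equation}
as $t\to0$, with both error estimates uniform in $k$.

A suddenly applied force thus first produces the acceleration $\partial_tj=A\,\partial_xh$, and we call $A$ the inverse inertia. For Hamiltonian particle systems, Eq.~\eqref{eq:fsum} corresponds to the $f$-sum rule~\cite{kadanoff}. Here it follows from (A)--(C) alone.

Letting $\tau\to0$ in Eq.~\eqref{eq:cs} and integrating twice, we also find
\begin{equation}
|a'\cdot R(t,k)a|\le\tfrac12k^2t^2\sqrt{(a'\cdot Aa')(a\cdot Aa)}
\end{equation}
for all $t$ and $|k|\ge k_0$. An entire function that vanishes for $k\ge k_0$ vanishes identically. Therefore,
\begin{equation}
w\cdot Aw=0\quad\Longrightarrow\quad w^TR(t,k)=0\ \text{ for all }t,k .
\label{eq:frozen}
\end{equation}

\subsection{Kinetic free energy and momentum balance}

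We continue with a wavenumber at which $K(k)\ge0$. By Eq.~\eqref{eq:frozen}, the flux lies in the range of $A$. We define the momenta $p$ in this range by $j=Ap$.

Hold an arbitrary protocol constant after time $t$, and add a pulse of height $a/\tau$ on $[t,t+\tau)$. Equation~\eqref{eq:fsum} gives
\begin{equation}
q(t+\tau)-q(t)=\tau\left[-kAp(t)+\tfrac12k^2Aa\right]+o(\tau).
\end{equation}
As $\tau\to0$, the densities do not change, while the additional work tends to $-k\,a\cdot Ap+\frac12k^2a\cdot Aa$. For $a=p/k$, this equals $-\frac12p\cdot Ap$. Applying (B) after the pulse, we obtain
\begin{equation}
\boxed{W(t)\ge\tfrac12\,q\cdot Kq+\tfrac12\,p\cdot Ap .}
\label{eq:kinetic}
\end{equation}
The second law for the static free energy therefore implies a stronger one that contains a kinetic free energy. This term cannot be enlarged. Indeed, the same pulse applied to the state at rest gives $q\to0$, $j\to-kAa$, and $W\to\frac12k^2a\cdot Aa$, which is equality.

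Now define the force $f$ by $\dot p=k(Kq-h)+f$. Multiplication by $j=-\dot q/k$ and integration give
\begin{equation}
\int_{-\infty}^tj\cdot f\,\mathrm dt'=\tfrac12p\cdot Ap+\tfrac12q\cdot Kq-W .
\end{equation}
In terms of the fields, with $\langle\cdot\rangle$ the spatial average, Eq.~\eqref{eq:kinetic} is therefore equivalent to
\begin{equation}
\boxed{\partial_tp=-\partial_x(\mu-h)+f,\qquad \int_{-\infty}^t\langle j\cdot f\rangle\,\mathrm dt'\le0 .}
\label{eq:balance}
\end{equation}
The remainder $f$ plays the role of the memory friction in Mori's theory~\cite{mori}.

When $h$ jumps by $a$, the derivative of $j$ jumps by $-kAa$. For $A>0$, the force $f$ is thus continuous in time, and this would fail with any other matrix in place of $A$. The separation into nondissipative and dissipative forces is unique in this sense.

\subsection{Lower bound for the front velocity}

We apply Eq.~\eqref{eq:interp} to $F(k)=a\cdot R(t,k)a$ with $\sigma=vt$. By Eq.~\eqref{eq:static}, the terms with even $l$ are nonpositive and those with odd $l$ are bounded by the static response. Whenever $K>0$ at all wavenumbers $l\pi/(vt)$ with $l\ge1$, we obtain
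\begin{equation}
\boxed{a\cdot A_ta\le v^2\,\frac8{\pi^2}\sum_{l\ \mathrm{odd}}\frac1{l^2}\;a\cdot K^{-1}\!\left(\frac{l\pi}{vt}\right)a .}
\label{eq:alltime}
\end{equation}
The weights $8/(\pi^2l^2)$ sum to one. The limit $t\to0$ therefore gives
\begin{equation}
a\cdot Aa\le v^2\limsup_{k\to\infty}a\cdot K^{-1}(k)a .
\label{eq:limsup}
\end{equation}
If $K(k)$ has a finite limit $K_\infty$, this says that $A\le v^2K_\infty^{-1}$, or
\begin{equation}
\boxed{v^2\ge u_*^2\equiv\lambda_{\max}(AK_\infty).}
\label{eq:lower}
\end{equation}

Equality forces the short waves to be undamped. Suppose that $v=u_*$, and choose $a\ne0$ with $a\cdot Aa=v^2\beta$, where $\beta=a\cdot K_\infty^{-1}a$. For $t\le t_0$, the functions $F_t(\xi)=a\cdot R(t,\xi/t)a$ have type at most $v$ and form a normal family by Eq.~\eqref{eq:bern}. Every limit $F$ as $t\to0$ is even and satisfies $F(0)=0$, $F''(0)=v^2\beta$, and $|F-\beta|\le\beta$ on the real axis. Hence $|F'|\le v\beta$, and $F'$ attains equality in Bernstein's inequality at $\xi=0$. Thus $F'=v\beta\sin v\xi$, and
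\begin{equation}
a\cdot R(t,k)a\to\beta\,(1-\cos u_*kt)\qquad(k\to\infty,\ kt\text{ fixed}).
\label{eq:rigid}
\end{equation}

The stiffness is also limited at long wavelengths. Suppose that $A>0$, and take $t=\delta(k_0^2+k^2)^{-1/2}$. For a sufficiently small constant $\delta$, Eq.~\eqref{eq:fsum} gives $\|R^{-1}\|\le4\|A^{-1}\|/(kt)^2$ for all $k\ne0$. Equation~\eqref{eq:step} implies $K\le2\|R^{-1}\|\,\mathbb I$. Therefore, for some constant $C$,
\begin{equation}
\boxed{K(k)\le C\left(1+k_0^2/k^2\right)\mathbb I .}
\label{eq:growth}
\end{equation}

\subsection{Attainment of the bound}

Conversely, let $A>0$ be given. Let $K$ be even, continuous, and positive definite for $k\ne0$, with a finite limit $K_\infty>0$, and let it obey Eq.~\eqref{eq:growth}. We construct an admissible dynamics with inverse inertia $A$ and front velocity $u_*$. It also relaxes to equilibrium, $R(t,k)\to K^{-1}(k)$ as $t\to\infty$ for $k\ne0$. We choose the unit of length so that $k_0=1$.

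The elementary mode is the damped wave equation
\begin{equation}
\ddot q+2\Gamma\dot q+v^2\left[(k-s)^2+\gamma^2\right]q=v^2k^2h,
\label{eq:mode}
\end{equation}
with $v,\Gamma,\gamma>0$ and $s$ real. Its step response $g(t,k)$ vanishes at $k=0$. It satisfies (C), because the shift $s$ only multiplies the Green function of the damped Klein--Gordon equation by $e^{isx}$. Multiplication of Eq.~\eqref{eq:mode} by $\dot q$ gives
\begin{equation}
W\ge\frac{q^2}{2\chi}+\frac{\dot q^2}{2v^2k^2},\qquad \chi(k)=\frac{k^2}{(k-s)^2+\gamma^2}.
\label{eq:modework}
\end{equation}
For a unit step we have $W=q=g$, and therefore
\begin{equation}
0\le g\le2\chi,\qquad g\le\tfrac12v^2k^2t^2 .
\label{eq:modebound}
\end{equation}
Moreover, $g\sim\frac12v^2k^2t^2$ as $t\to0$, and $g\to\chi$ as $t\to\infty$.

We first expand a static response in these modes. Let $Y(k)$ be symmetric, even, and continuous for $k\neq0$, with a finite limit $Y_\infty$. Suppose that $\Phi=(1+k^2)Y/k^2\ge\lambda\mathbb I$ for some $\lambda>0$. We claim that
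\begin{equation}
Y(k)=\sum_lw_lw_l^T\chi_l(k)\quad(k\ne0),\qquad Y_\infty=\sum_lw_lw_l^T,
\label{eq:expand}
\end{equation}
for suitable real vectors $w_l$ and parameters $s_l,\gamma_l$. Such expansions in Poisson kernels are known for scalar functions~\cite{hayman}; we give the argument for matrices.

The substitution $k=\tan(\theta/2)$ maps the extended real line to a circle. The Poisson kernels of the disk become $\gamma(1+k^2)/[(k-s)^2+\gamma^2]$. Let $\Psi$ be continuous and positive definite on the whole circle. Its Poisson integrals converge to it uniformly, and each is a uniform limit of Riemann sums. Approximating $\frac34\Psi$ in this way, we find a finite sum $\Sigma$ of Poisson kernels with positive matrix coefficients such that $0<\Psi-\Sigma\le\frac12\Psi$. Iteration expresses $\Psi$ as a uniformly convergent series of this kind.

The function $\Phi$ may be singular at $\theta=0$. Let $\eta_1,\eta_2,\dots$ be a continuous, compactly supported partition of unity on the circle without this point. For $\theta\neq0$,
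\begin{equation}
\Phi=\sum_{r\ge1}\left[\eta_r(\Phi-\lambda\mathbb I)+2^{-r}\lambda\mathbb I\right].
\end{equation}
Each term is continuous and positive definite on the whole circle and can be expanded as above. Splitting the coefficients into rank-one matrices gives the first identity in Eq.~\eqref{eq:expand}. The point $\theta=\pi$ gives the second. After averaging over $\pm k$, the terms occur in equally weighted pairs $\pm s_l$.

We next match the inertia. Simultaneous diagonalization gives
\begin{equation}
K_\infty^{-1}=\sum_{i=1}^Ne_ie_i^T,\qquad A=\sum_{i=1}^Nu_i^2e_ie_i^T,\qquad 0<u_i\le u_* .
\end{equation}
Choose $0<\epsilon<\min_iu_i^2/u_*^2$ and set
\begin{equation}
Y(k)=K^{-1}(k)-(1-\epsilon)\frac{k^2}{k^2+\gamma_0^2}K_\infty^{-1}.
\label{eq:Y}
\end{equation}
There is a $k_1$, independent of $\gamma_0$, such that $Y\ge\frac\epsilon2K_\infty^{-1}$ for $|k|\ge k_1$. For $|k|\le k_1$, Eq.~\eqref{eq:growth} gives
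\begin{equation}
Y\ge k^2\left[\frac1{C(1+k_1^2)}-\frac{\|K_\infty^{-1}\|}{\gamma_0^2}\right]\mathbb I .
\end{equation}
For large $\gamma_0$, Eq.~\eqref{eq:expand} therefore applies, with $Y_\infty=\epsilon K_\infty^{-1}$. We assign the velocity $u_*$ to all modes of $Y$.

The term subtracted in Eq.~\eqref{eq:Y} consists of $N$ further modes, with $w_i=\sqrt{1-\epsilon}\,e_i$, $s_i=0$, and $\gamma_i=\gamma_0$. We assign them $v_i^2=(u_i^2-\epsilon u_*^2)/(1-\epsilon)$, which lies in $(0,u_*^2]$. The combined family satisfies
\begin{equation}
K^{-1}=\sum_lw_lw_l^T\chi_l,\qquad A=\sum_lv_l^2w_lw_l^T,\qquad v_l\le u_* .
\label{eq:family}
\end{equation}

We now define
\begin{equation}
R(t,k)=\sum_lw_lw_l^Tg_l(t,k).
\end{equation}
By Eq.~\eqref{eq:modebound}, the series divided by $k^2$ converges uniformly for bounded $t$. Hence $R$ is continuous and the series converges as a tempered distribution. This preserves (A), and (C) with $v=u_*$. The pairing $\pm s_l$ makes $R$ even. Dominated convergence gives $2R/(kt)^2\to A$ as $t\to0$, and $R\to K^{-1}$ as $t\to\infty$.

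It remains to check the second law. Mode $l$ is driven by $w_l\cdot h$, so that $q=\sum_lw_lq_l$ and $W=\sum_lW_l$. For any vector $a$, Eqs.~\eqref{eq:modework} and \eqref{eq:family} give
\begin{equation}
W\ge\sum_l\left[(a\cdot w_l)q_l-\tfrac12\chi_l(a\cdot w_l)^2\right]=a\cdot q-\tfrac12a\cdot K^{-1}a .
\end{equation}
The choice $a=Kq$ is (B). Together with Eq.~\eqref{eq:lower}, this proves
\begin{equation}
\boxed{\min v^2=\lambda_{\max}(AK_\infty).}
\label{eq:min}
\end{equation}

The construction carries over to scalar densities in an isotropic three-dimensional medium. Since $R$ is even, $R(t,\sqrt{\mathbf z\cdot\mathbf z})$ is entire on $\mathbb C^3$. The inequality $|\mathrm{Im}\sqrt{\mathbf z\cdot\mathbf z}|\le|\mathrm{Im}\,\mathbf z|$, Eq.~\eqref{eq:bern}, and the Paley--Wiener--Schwartz theorem confine the response to the ball of radius $u_*t$.

\section{Chemical system}

\subsection{Uniform chemical system}

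Let $\psi(n)$ be a local free-energy density with Hessian $K>0$, and suppose that the inverse inertia depends differentiably on the reference state. To second order in the momenta, Eq.~\eqref{eq:kinetic} identifies the free energy of the moving medium as
\begin{equation}
e(n,p)=\psi(n)+\tfrac12p\cdot A(n)p .
\end{equation}
With $\mu=\partial e/\partial n$, $j=\partial e/\partial p$, and $P=n\cdot\mu-e$, we obtain the kinetic Gibbs--Duhem relation
\begin{equation}
\boxed{\mathrm dP=n\cdot\mathrm d\mu-j\cdot\mathrm dp .}
\label{eq:gd}
\end{equation}
This is the form used in variational multifluid theory~\cite{prix}, where the kinetic energy is an input. Section III shows that such a kinetic energy exists in every admissible theory.

Let $m$ be the vector of particle masses, so that $\rho=m\cdot n$ and $\rho u=m\cdot j$. If momentum is conserved, a uniform force obeys Newton's law, $\partial_t(m\cdot j)=n\cdot\partial_xh$. In terms of the response at $k\to0$, this reads
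\begin{equation}
A_t^Tm=n\ \text{ for all }t,\qquad\text{and hence}\qquad Am=n .
\label{eq:newton}
\end{equation}
It follows that $n\cdot p=\rho u$. Multiplying Eq.~\eqref{eq:balance} by $n$ and using Eq.~\eqref{eq:gd}, we obtain the linearized momentum balance
\begin{equation}
\partial_t(\rho u)=-\partial_xP+n\cdot\partial_xh+n\cdot f .
\end{equation}
For one component with $n=\rho$, we have $A=\rho$ and $p=u$. The kinetic free energy is then $\frac12\rho u^2$. The expression $\rho u^2$ used in Ref.~\cite{wang} is the product $j\cdot p$; as a stored energy it would violate the optimality of Eq.~\eqref{eq:kinetic}.

For $A>0$, the Rayleigh quotient with trial vector $n$ gives
\begin{equation}
v^2\ge\lambda_{\max}(AK)\ge\frac{n\cdot Kn}{n\cdot A^{-1}n}=\frac{\mathrm dP}{\mathrm d\rho}.
\end{equation}
The derivative is taken at fixed composition, and it is isentropic if the entropy is among the densities. Equation~\eqref{eq:wang} is the case in which both inequalities are equalities.

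\subsection{Nonuniform chemical system}

For a stable one-component fluid with a nonlocal free energy, $u^2(k)=\rho K(k)$ is the static derivative $\mathrm dP/\mathrm d\rho$ at wavenumber $k$. By Eq.~\eqref{eq:newton}, $A_t=\rho$ at all times. Equation~\eqref{eq:alltime} then gives
\begin{equation}
\boxed{\frac1{v^2}\le\frac8{\pi^2}\sum_{l\ \mathrm{odd}}\frac1{l^2u^2(lk)}\qquad\text{for every }k>0 .}
\label{eq:harmonic}
\end{equation}
This extension of Eq.~\eqref{eq:wang} involves only static quantities and holds for arbitrary viscous relaxation.

We now consider a mixture with a square-gradient energy. Let $\delta c=w\cdot\delta n$ be the perturbation of the variable that carries this energy. Then
\begin{equation}
K(k)=K_0+\kappa k^2ww^T,\qquad\kappa>0 .
\end{equation}
We assume that $K_0$ is positive definite on vectors orthogonal to $w$. For large $k_0$ we then have $K(k_0)>0$, so Eq.~\eqref{eq:stable} holds. Moreover, $K(k)\ge\kappa(k^2-k_0^2)ww^T$ for $k>k_0$. Evaluation of this inequality on $K^{-1}w$ gives
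\begin{equation}
w\cdot K^{-1}w\le\frac1{\kappa(k^2-k_0^2)} .
\end{equation}
Equation~\eqref{eq:limsup} forces $w\cdot Aw=0$, and Eq.~\eqref{eq:frozen} yields
\begin{equation}
\boxed{\delta c(x,t)=0\quad\text{for every protocol and every admissible dynamics.}}
\label{eq:nogo}
\end{equation}
Adding a nonnegative Coulomb term to $K$ does not affect the argument.

If $c$ is the composition, as in the Cahn--Hilliard theory, Eq.~\eqref{eq:nogo} says that no force can move the components relative to each other. If $c$ is the mass density, as in the Korteweg theory, then $w=m$ and Eq.~\eqref{eq:newton} gives $w\cdot Aw=\rho>0$. In this case no admissible dynamics obeying Newton's law exists.

Relaxation times, higher time derivatives~\cite{metrikine}, and covariant formulations~\cite{freistuhler,kapusta} cannot remove this obstruction. If the static stiffness remains of square-gradient form and the conserved variable responds, either (B) or (C) fails.

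A nonconserved order parameter is treated by passing to its gradient. If its response $R$ satisfies (B) and (C) with stiffness $K$, then $k^2R$ is admissible with stiffness $K/k^2$. Hence $R=0$ whenever $K/k^2\to\infty$. This excludes the fourth-order Swift--Hohenberg energy~\cite{swift}. A square-gradient energy is allowed in the nonconserved case, as the Klein--Gordon equation shows.

\subsection{Range of validity of the gradient energy}

The square-gradient form may still hold up to a cutoff. Consider a single density with $A>0$ whose stiffness is nondecreasing for $k>0$ and equals $\psi''+\kappa k^2$ for $k\le k_c$. Equation~\eqref{eq:limsup} requires
\begin{equation}
\kappa k_c^2\le\frac{v^2}A-\psi'' .
\label{eq:cutoff}
\end{equation}
For $\psi''>0$, this cutoff is optimal under (A)--(C), since Eq.~\eqref{eq:min} applies to $K=\psi''+\kappa\min(k^2,k_c^2)$.

For a momentum-conserving fluid, monotonicity is unnecessary. Suppose that $K\ge\kappa k^2$ for $k\le k_c$, and that $u(k)\ge u_0>0$ everywhere. The weights in Eq.~\eqref{eq:harmonic} with $l>L$ sum to at most $1/L$. Splitting the sum at $L=k_c/k$ gives $v^{-2}\le(\rho\kappa k^2)^{-1}+k/(k_cu_0^2)$. With $k^2=2v^2/(\rho\kappa)$, we find
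\begin{equation}
k_c\le\frac{2\sqrt2\,v^3}{u_0^2\sqrt{\rho\kappa}} .
\end{equation}

The hyperbolic Cahn--Hilliard model of Dhaouadi, Dumbser, and Gavrilyuk~\cite{dhaouadi} illustrates the required saturation. It couples $c$ to an auxiliary field with a penalty coefficient $\alpha$. Minimization over this field gives
\begin{equation}
K(k)=\psi''+\frac{\alpha\kappa k^2}{\alpha+\kappa k^2}.
\end{equation}
The composition wave of that model has the velocity $[A(\psi''+\alpha)]^{1/2}$, which is exactly $u_*$. No admissible model with the same statics and inertia can have a slower front.

If $\Lambda$ is the mobility, the flux relaxation time $\tau_j=\Lambda/A$ obeys $\tau_j\ge\Lambda K_\infty/v^2$. Estimates of the type $\tau\gtrsim D/v^2$~\cite{hartman} involve the diffusivity $D=\Lambda K(0)$ and become empty at a spinodal. The bound with $K_\infty$ remains positive there.

\section{Electromagnetic field and its coupling with mass field}

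\subsection{Maxwell--Amp\`ere law and the speed of light}

Faraday's law, $\partial_tB_y=\partial_xE_z$, is a conservation law with density $B_y$ and flux $j=-E_z$. The potential $h$ is an external magnetization, with current $\partial_xh$. The stiffness is $K=1/\mu_{\rm m}(k)$, where $\mu_{\rm m}$ is the static permeability, and the chemical potential is the equilibrium magnetic field $H_y$. We assume only (A)--(C) for this response, and that it is not identically zero.

Equations~\eqref{eq:fsum} and \eqref{eq:frozen} provide a constant $A>0$, which we write as $1/\varepsilon_*$. The kinetic free energy is then $\frac12\varepsilon_*E_z^2$, and $p=-\varepsilon_*E_z$. With $J_z=f$, Eq.~\eqref{eq:balance} becomes
\begin{equation}
\boxed{\varepsilon_*\partial_tE_z=\partial_xH_y-\partial_xh-J_z,\qquad\int_{-\infty}^t\langle E_zJ_z\rangle\,\mathrm dt'\ge0 .}
\label{eq:ampere}
\end{equation}
The electric energy and the displacement current are therefore consequences of Faraday's law, the magnetic free energy, the second law, and a finite front velocity. The instantaneous permittivity $\varepsilon_*$ cannot depend on the wavelength. Conduction, delayed polarization, and magnetic relaxation are all contained in $J_z$.

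The velocity bound reads
\begin{equation}
v^2\ge\frac1{\varepsilon_*\,\mu_{\rm m}(\infty)} .
\end{equation}
If $\varepsilon_*$ and $\mu_{\rm m}(\infty)$ take their vacuum values $\varepsilon_0$ and $\mu_0$, then $v\ge c_0$, and relativistic causality gives $v=c_0$. This is the front velocity of Sommerfeld and Brillouin~\cite{brillouin}, obtained here for arbitrary temporal and spatial dispersion. By Eq.~\eqref{eq:rigid}, the response at short wavelengths must then approach that of the vacuum Maxwell equations.

\subsection{Plasmas and superconductors}

Carriers of charge $Q$ and the magnetic field in a London superconductor with penetration depth $\lambda_L$ have the respective stiffnesses
\begin{equation}
K=\psi''+\frac{Q^2}{\varepsilon_0k^2},\qquad K=\frac1{\mu_0}\left(1+\frac1{\lambda_L^2k^2}\right).
\end{equation}
Both diverge as $k\to0$, so the long-wavelength stiffness would predict an infinite velocity. Equation~\eqref{eq:min} gives $(A\psi'')^{1/2}$ in the first case, for $\psi''>0$, and $c_0$ in the second, for $\varepsilon_*=\varepsilon_0$. By Eq.~\eqref{eq:growth}, the Coulomb and Meissner singularities are the strongest that an admissible dynamics with $A>0$ permits.

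\subsection{Coupled sound and light}

As an example of coupled transport, consider a nonmagnetic fluid in a transverse field $B$, with densities $\delta\rho/\rho$ and $\delta B_y$ and fluxes $u$ and $-E_z$. Let $K_\infty=\mathrm{diag}(\rho u_s^2,1/\mu_0)$, where $u_s^2$ is the short-wavelength limit of $\mathrm dP/\mathrm d\rho$. If the instantaneous polarization follows the comoving field $E_z+uB$, the kinetic free energy is
\begin{equation}
\tfrac12\,j\cdot A^{-1}j=\tfrac12\rho u^2+\tfrac12\varepsilon_0E_z^2+\tfrac12\zeta(E_z+uB)^2,\qquad\zeta\ge0 .
\end{equation}
The minimal front velocity is the largest root of $\det(K_\infty-u_*^2A^{-1})=0$, that is,
\begin{equation}
\left[\rho u_s^2-(\rho+\zeta B^2)u_*^2\right]\left[\mu_0^{-1}-(\varepsilon_0+\zeta)u_*^2\right]=\zeta^2B^2u_*^4 .
\end{equation}
For $B=0$, the roots are the speeds of sound and light. For $\zeta\to\infty$, the field is frozen into the fluid and
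\begin{equation}
u_*^2\to\frac{\rho u_s^2+B^2/\mu_0}{\rho+\varepsilon_0B^2},
\end{equation}
which is the square of the fast magnetosonic speed. These velocities are familiar for ideal media. By Eq.~\eqref{eq:lower}, no viscosity, resistance, or nonlocality that preserves $A$ and $K_\infty$ can slow the front below $u_*$.

\section{Conclusion}

Conservation, the second law, and a finite front velocity fix the kinetic part of linear transport. They imply a constant inverse inertia $A$, the kinetic free energy $\frac12p\cdot Ap$, and the balance
\begin{equation}
\partial_tp=-\partial_x(\mu-h)+f,
\end{equation}
in which $f$ is dissipative. For matter, this is the momentum balance associated with the kinetic Gibbs--Duhem relation. For the magnetic induction, it is the Maxwell--Amp\`ere law.

The isentropic formula $u^2=\mathrm dP/\mathrm d\rho$ extends to dissipative, nonlocal, and coupled systems as
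\begin{equation}
\min v^2=\lambda_{\max}(AK_\infty).
\end{equation}
A continuous positive-definite stiffness with a positive-definite limit admits a dynamics with $A>0$ if and only if it diverges no faster than $k^{-2}$ at long wavelengths. An exact square-gradient energy of a conserved density admits no transport of that density at finite speed.

These results concern small perturbations of homogeneous states. The bounds constrain every nonlinear theory whose linearization is admissible, but we have not constructed an optimal dynamics at finite amplitude. The construction of Section III\,D may use infinitely many hidden fields, and it does not impose momentum conservation on the visible densities. With this additional constraint, Eq.~\eqref{eq:harmonic} can be stronger than Eq.~\eqref{eq:lower}, and the exact minimum remains open.

\end{document}
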